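# When injective cotorsion pairs and localizations of Gorenstein complexes form a set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ordered class of injective cotorsion pairs introduced by Gillespie, and the localizations of the homotopy category of Gorenstein injective modules. The injective cotorsion pairs cogenerated by sets are closed under infima. For a quasi-hereditary algebra $R$, the injective cotorsion pairs in $\mathrm{Ch}(R)$ are finite in number if $R$ is derived equivalent to a Dynkin quiver, and otherwise every partially ordered set embeds in them. For a commutative Gorenstein ring $R$ of finite Krull dimension, the localizing subcategories of $K(GInj)$ form a set exactly when $R$ is regular, and otherwise every partially ordered set embeds in them. All proofs are in ZFC.

## 1. Introduction

Gillespie [Gi] showed that localization sequences and recollements are governed by injective cotorsion pairs. He ordered these pairs by inclusion, found the Gorenstein injectives at the top, and drew several finite pieces of the resulting order for the category $\mathrm{Ch}(R)$ of chain complexes. One would like to know the whole order, because that would list all localizations of the associated homotopy categories. We determine, for two large families of rings, whether such a list can exist.

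### 1.1. The lattice of injective cotorsion pairs

Section 6 of [Gi] proves that suprema exist and asks about infima. The answer is short.

**Theorem A.** *In $R$-Mod or $\mathrm{Ch}(R)$, let $(\mathcal W_i,\mathcal F_i)$ be a nonempty set of injective cotorsion pairs, each cogenerated by a set. Put $\mathcal F=\bigcap_i\mathcal F_i$. Then $({}^\perp\mathcal F,\mathcal F)$ is an injective cotorsion pair cogenerated by a set.*

Example 7.5 of [Gi] exhibits two such pairs in $\mathrm{Ch}(R)$, in its projective version, when $R$ has finite global dimension. It asks whether there are more. For many algebras there is a sharp dichotomy.

**Theorem B.** *Let $R$ be a finite dimensional algebra of finite global dimension over an algebraically closed field. Suppose that $D^b(R)$ has a full exceptional sequence, as it does when $R$ is quasi-hereditary or has an acyclic quiver. Then exactly one of the following holds.*

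1. *$R$ is derived equivalent to the path algebra of a disjoint union of Dynkin quivers, and $\mathrm{Ch}(R)$ has finitely many injective cotorsion pairs.*
2. *Every partially ordered set embeds in the injective cotorsion pairs in $\mathrm{Ch}(R)$ that are cogenerated by a set. In particular these form a proper class.*

### 1.2. Gorenstein complexes

Write $K(GInj)$ and $K(GProj)$ for the chain homotopy categories of complexes of Gorenstein injective and Gorenstein projective modules.

**Theorem C.** *Let $R$ be a commutative noetherian Gorenstein ring of finite Krull dimension.*

1. *If $R$ is regular, the localizing subcategories of $K(GInj)$ correspond to the subsets of $\operatorname{Spec}R$.*
2. *If $R$ is not regular, every partially ordered set embeds in the localizing subcategories of $K(GInj)$ that are generated by a set and are first terms of localization sequences.*

*The same statements hold for $K(GProj)$.*

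Part (1) is Neeman's theorem [Ne]. Part (2) applies even to $\mathbb Z/4$, the running example of [Gi]. It contrasts with the stable derived category of a complete intersection, whose localizing subcategories are classified by subsets of a scheme [St].

### 1.3. Method, earlier work and limits

Theorems B and C come from one construction. We take two copies of a large space of Laurent series and identify them by a linear bijection that is as discontinuous as possible. The result is a representation of an infinite zigzag quiver. It has only scalar endomorphisms, and it cannot be spread along an infinite filtration. The second property lets us control the whole localizing subcategory that it generates.

Building large rigid modules by transfinite diagonalization goes back to Corner and Shelah; see [Co, GT]. Passing from orthogonal bricks to an abelian subcategory is Ringel's simplification [Ri]. Exceptional pairs with large morphism spaces were used for another purpose in [DHKK]. The closest work on the classification problem is that of Krause and Stevenson [KS], who classify a restricted class of localizing subcategories for the projective line, and that of Gratz and Stevenson [GS] on the graded dual numbers.

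The results have limits. They say nothing about the existence of Gorenstein projective precovers, which [Gi] treats as the basic problem of the subject. We do not prove Theorem B for algebras without a full exceptional sequence. Theorem C concerns chain homotopy, and for singular $R$ it is not a statement about cotorsion pairs in $\mathrm{Ch}(R)$; see Remark 6.3.

Section 2 fixes terminology and Section 3 proves Theorem A. Section 4 contains the construction. Sections 5 and 6 prove Theorems B and C.

## 2. Preliminaries

A complete cotorsion pair $(\mathcal W,\mathcal F)$ is *injective* if $\mathcal W$ is thick and $\mathcal W\cap\mathcal F$ is the class of injective objects. It is *cogenerated by a set* $\mathcal S$ if $\mathcal F=\mathcal S^\perp$. In $R$-Mod and $\mathrm{Ch}(R)$, every cotorsion pair cogenerated by a set is complete [ET]. Complexes are indexed homologically, so $M[j]$ is the module $M$ placed in degree $j$.

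Let $\mathcal T$ be a triangulated category with coproducts. A subcategory is *localizing* if it is triangulated and closed under coproducts. It is *coreflective* if its inclusion has a right adjoint, in which case it begins a localization sequence.

Suppose a set $\mathcal Y$ lies in the localizing subcategory generated by some set of compact objects. Then the localizing subcategory $\operatorname{Loc}(\mathcal Y)$ is well generated, and hence coreflective by Brown representability [Kr].

**Definition 2.1.** We call $\mathcal T$ *universal* if every partially ordered set has an order embedding into the coreflective localizing subcategories of $\mathcal T$ that are generated by a set.

**Proposition 2.2.** *Let $R$ have finite global dimension. The injective cotorsion pairs in $\mathrm{Ch}(R)$, ordered by their left halves, correspond to the coreflective localizing subcategories of $D(R)$. Subcategories generated by a set give pairs cogenerated by a set.*

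*Proof.* Gorenstein injective modules are injective here. By [Gi, Theorem 5.2 and Corollary 8.1], the right half of every injective cotorsion pair consists of complexes of injectives. These complexes form the right half of an injective cotorsion pair with homotopy category $K(Inj)\simeq D(R)$. So the correspondence is [Gi, Proposition 4.15].

The pair attached to $\operatorname{Loc}(\mathcal Y)$ is cogenerated by the shifts of the objects of $\mathcal Y$, together with the disks on the cyclic modules. $\square$

## 3. Infima of injective cotorsion pairs

*Proof of Theorem A.* The pair $({}^\perp\mathcal F,\mathcal F)$ is cogenerated by the union of the given sets, so it is complete. It is hereditary because each $\mathcal F_i$ is coresolving. Its left half contains the injectives.

By [Gi, Lemma 3.5 and Proposition 3.6], it remains to write each $F\in\mathcal F$ as a quotient of an injective object with kernel in $\mathcal F$. Completeness gives exact sequences
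$$0\to F_i\to I_i\to F\to0$$
with $F_i\in\mathcal F_i$ and $I_i\in\mathcal W_i\cap\mathcal F_i$. So $I_i$ is injective.

The pullback of $I_i\to F\leftarrow I_j$ is an extension of $I_i$ by $F_j$, and also an extension of $I_j$ by $F_i$. Both extensions split, because injectives lie in $\mathcal W_i$ and in $\mathcal W_j$. Thus $F_i\oplus I_j\cong F_j\oplus I_i$. It follows that $F_i\in\mathcal F_j$ for every $j$. $\square$

## 4. Gluing two complete filtrations

Fix a field $k$. Let $\mathcal Z$ be the abelian category of representations of the infinite zigzag quiver. An object $M$ consists of vector spaces $M^0_n$ (the *sources*) and $M^1_n$ (the *sinks*), for $n\in\mathbb Z$, together with maps
$$x\colon M^0_n\to M^1_n,\qquad y\colon M^0_n\to M^1_{n+1}.$$
Let $\tau$ be the translation given by $(\tau M)^e_n=M^e_{n-1}$. We say that $M$ is *generated by its sources* if each map $(y,x)\colon M^0_{n-1}\oplus M^0_n\to M^1_n$ is onto.

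### 4.1. Representations as filtered spaces

Put
$$V(M)=\operatorname{coker}\Big(x-y\colon\bigoplus_nM^0_n\to\bigoplus_nM^1_n\Big).$$
Let $F_i\subseteq V(M)$ be the image of the sinks with $n\le i$. Let $G_i$ be the image of the sinks with $n\ge i$.

Call $M$ *torsion-free* if all the maps $x$ and $y$ are injective. Call it *separated* if, in addition, $\bigcap_iF_i=0=\bigcap_iG_i$.

For a class $\mathcal X$, let $\operatorname{Filt}(\mathcal X)$ consist of the objects that are unions of continuous well-ordered chains starting at $0$, with each factor zero or isomorphic to a member of $\mathcal X$.

**Lemma 4.1.**

1. *The functors $V$, $V/F_i$ and $V/G_i$ are exact on short exact sequences of torsion-free representations.*
2. *A morphism between torsion-free representations is determined by its effect on $V$.*
3. *If $\mathcal X$ consists of separated representations, so does $\operatorname{Filt}(\mathcal X)$.*

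*Proof.* The three functors are the cokernels of $x-y$ and of its truncations
$$\bigoplus_{n\ge i}M^0_n\to\bigoplus_{n>i}M^1_n,\qquad \bigoplus_{n<i}M^0_n\to\bigoplus_{n<i}M^1_n.$$
For torsion-free $M$ all three maps are injective, as one sees from the highest or the lowest nonzero component of a vector. The snake lemma gives (1).

Looking at both extreme components shows that each $M^1_n$ embeds in $V(M)$. This gives (2).

For (3), let $E=\bigcup E_\alpha$ be a filtration. All the objects $E_\beta/E_\alpha$ are torsion-free, so $V(E)$ is the increasing union of the $V(E_\alpha)$. Suppose $0\ne v\in\bigcap_iF_i$. Choose $\alpha$ with $v\in V(E_{\alpha+1})\setminus V(E_\alpha)$. By (1), $v$ lies in $F_iV(E_{\alpha+1})$ for all $i$. Its nonzero image in $V(E_{\alpha+1}/E_\alpha)$ then contradicts the separatedness of that factor. The same argument applies to $G$. $\square$

### 4.2. Generic gluings

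Choose a strong limit cardinal $\mu>|k|$ of countable cofinality, and put $\kappa=2^\mu=\mu^{\aleph_0}$. Such cardinals $\kappa$ are arbitrarily large. König's theorem gives $\operatorname{cf}\kappa>\mu$.

Let $B$ be a vector space of dimension $\mu$, and put
$$\Lambda=B((t)),\qquad \Lambda_i=t^{-i}B[[t]].$$
Give $\Lambda$ the linear topology defined by the $\Lambda_i$. Both $\Lambda$ and $\Lambda_i$ have dimension $\kappa$. The Laurent polynomials form a dense subset of size $\mu$. Hence $\Lambda$ has at most $\kappa$ closed subspaces and at most $\kappa$ continuous endomorphisms.

**Proposition 4.2.** *There are linear automorphisms $g_s$ of $\Lambda$, for $s<\kappa$, with the following properties.*

(a) *If $U$ and $U'$ are closed subspaces with $\dim U=\kappa$ and $U'\ne\Lambda$, then $g_s(U)\not\subseteq U'$.*

(b) *If $\varphi$ and $\psi$ are continuous endomorphisms with $g_r\varphi=\psi g_s$, then $\varphi$ is a scalar. This scalar is zero when $r\ne s$.*

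*Proof.* We build injective partial linear maps $g_s\colon D_s\to\Lambda$ in $\kappa$ steps. Each step adds at most two dimensions in all, so every $D_s$ has dimension less than $\kappa$ at every stage. There are $\kappa$ tasks, of four kinds.

*First kind.* Put a given vector into the domain of $g_s$, or into its image. This is immediate.

*Second kind.* We are given $s,U,U'$ as in (a). Choose $a\in U\setminus D_s$. Choose $b$ outside the two proper subspaces $U'$ and $g_s(D_s)$. Set $g_s(a)=b$.

*Third kind.* We are given $r\ne s$ and continuous $\varphi,\psi$ with $\dim\ker\varphi<\kappa$. Choose $a\notin D_s+\varphi^{-1}(D_r)$. Extend $g_s$ to $a$, and extend $g_r$ to $\varphi a$, in such a way that $g_r(\varphi a)\ne\psi g_s(a)$.

*Fourth kind.* We are given $s$ and continuous $\varphi,\psi$ such that $\dim\ker(\varphi-c)<\kappa$ for all $c\in k$. Let $D=\sum_n\varphi^n(D_s)$. If $\varphi$ acted on $\Lambda/D$ as a scalar $c$, then both the kernel and the image of $\varphi-c$ would have dimension less than $\kappa$. This is impossible. So there is a vector $a$ such that $a$ and $\varphi a$ are independent modulo $D_s$. Extend $g_s$ to both vectors in such a way that $g_s(\varphi a)\ne\psi g_s(a)$.

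The resulting maps are automorphisms and satisfy (a).

Now suppose $g_r\varphi=\psi g_s$. By the last two kinds of task, there is a scalar $c$, equal to zero if $r\ne s$, such that $U=\ker(\varphi-c)$ has dimension $\kappa$. The map $g_s$ sends $U$ into the closed subspace $\ker(\psi-c)$. Property (a) gives $\psi=c$, and hence $\varphi=c$. $\square$

For $s<\kappa$, put $F_i=\Lambda_i$ and $G_i=g_s^{-1}(\Lambda_{-i})$. Property (a) shows that $g_s(\Lambda_i)$ is dense. Therefore
$$F_i+G_j=\Lambda\quad\text{for all }i,j. \tag{4.1}$$
Define $X_s\in\mathcal Z$ by
$$(X_s)^0_n=F_n\cap G_{n+1},\qquad (X_s)^1_n=F_n\cap G_n,$$
with the inclusions as the maps $x$ and $y$.

By (4.1), the space $F_i\cap G_j$ is the sum of $F_{i'}\cap G_j$ and $F_i\cap G_{j'}$ whenever $i'\le i$ and $j'\ge j$. These two subspaces meet in $F_{i'}\cap G_{j'}$. This has two consequences.

- The representation $X_s$ is generated by its sources.
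- By induction, the colimit of the part of $X_s$ between the sinks $p$ and $q$ is $F_q\cap G_p$. So $V(X_s)=\Lambda$, with the filtrations just defined, and $X_s$ is separated.

**Lemma 4.3.** *We have $\operatorname{End}(X_s)=k$. Moreover $\operatorname{Hom}(X_s,\tau^nX_r)=0$ unless $r=s$ and $n=0$.*

*Proof.* A morphism $X_s\to\tau^nX_r$ induces an endomorphism $\varphi$ of $\Lambda$ that sends $F_i$ into $F_{i-n}$ and $G_i$ into $G_{i-n}$. Thus $\varphi$ and $g_r\varphi g_s^{-1}$ are continuous. By (b), $\varphi$ is a scalar, and it is zero if $r\neq s$.

If the scalar is nonzero, the condition on $F$ gives $n\le0$ and the condition on $G$ gives $n\ge0$. Lemma 4.1(2) finishes the proof. $\square$

### 4.3. Abelian subcategories

For $\Sigma\subseteq\kappa$, put
$$\mathcal X_\Sigma=\{\tau^nX_s: s\in\Sigma,\ n\in\mathbb Z\},\qquad \mathcal W_\Sigma=\operatorname{Filt}(\mathcal X_\Sigma).$$

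**Lemma 4.4.** *Let $E=\bigcup E_\alpha$ be a filtration with factors in $\mathcal X_\kappa$, and let $f\colon X\to E$ be nonzero with $X\in\mathcal X_\kappa$. Then there is $\beta$ such that $f(X)\subseteq E_{\beta+1}$ and the induced map $X\to E_{\beta+1}/E_\beta$ is an isomorphism.*

*Proof.* We may assume $X=X_s$. Let $\alpha$ be least with $f(X)\subseteq E_\alpha$. If $\alpha$ is a successor, Lemma 4.3 gives the result. Suppose instead that $\alpha$ is a limit.

For $\beta<\alpha$, let $U_\beta$ be the kernel of
$$\Lambda=V(X)\to V(E_\alpha/E_\beta).$$
These subspaces form a chain with union $\Lambda$. Each is proper, by Lemma 4.1(2) and the choice of $\alpha$.

The representation $E_\alpha/E_\beta$ is separated, so both $U_\beta$ and $g_s(U_\beta)$ are closed. Property (a) then forces $\dim U_\beta<\kappa$.

If $\operatorname{cf}\alpha\le\mu$, the union of the $U_\beta$ has dimension less than $\kappa$, because $\operatorname{cf}\kappa>\mu$. If $\operatorname{cf}\alpha>\mu$, some $U_\beta$ contains all Laurent polynomials and so equals $\Lambda$. Both cases are impossible. $\square$

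**Proposition 4.5.** *The class $\mathcal W_\Sigma$ is closed under direct sums, extensions, kernels and cokernels. If $r\notin\Sigma$, no translate of $X_r$ has a nonzero map to an object of $\mathcal W_\Sigma$.*

*Proof.* Closure under sums and extensions is clear. The last assertion follows from Lemmas 4.3 and 4.4.

Let $f\colon E\to E'$ be a morphism in $\mathcal W_\Sigma$, and fix filtrations of $E$ and $E'$. Call a subobject $I\subseteq E'$ *aligned* if each surjection
$$E'_{\beta+1}/E'_\beta\longrightarrow(E'_{\beta+1}+I)/(E'_\beta+I)$$
is zero or an isomorphism. In that case the induced filtration shows that $E'/I\in\mathcal W_\Sigma$. The union of a chain of aligned subobjects is aligned.

We prove by induction that $f(E_\alpha)$ is aligned. Only the successor step needs an argument. Consider the induced map
$$h_\alpha\colon E_{\alpha+1}/E_\alpha\to E'/f(E_\alpha).$$
If $h_\alpha=0$, there is nothing to prove. Otherwise Lemma 4.4 applies to the induced filtration of $E'/f(E_\alpha)$. It shows that $h_\alpha$ is injective, and that its image is a complement to one step of that filtration inside the next step. Dividing by this image removes one factor and leaves the others unchanged. So $f(E_{\alpha+1})$ is aligned.

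It follows that $\operatorname{coker}f\in\mathcal W_\Sigma$. The filtration $\ker f\cap E_\alpha$ of $\ker f$ has factors $\ker h_\alpha$. Each of these is zero or all of $E_{\alpha+1}/E_\alpha$. Hence $\ker f\in\mathcal W_\Sigma$. $\square$

**Theorem 4.6.** *Let $\mathcal T$ be a triangulated category with coproducts, and let $H\colon\mathcal T\to\mathcal Z$ be a homological functor that preserves coproducts. Let $\mathcal C$ be a set of compact objects. Suppose that for every nonzero $X\in\mathcal Z$ generated by its sources there is $Y_X\in\operatorname{Loc}(\mathcal C)$ such that*

- *each $H(Y_X[j])$ is a direct sum, possibly empty, of translates of $X$, and*
- *$H(Y_X)\ne0$.*

*Then $\mathcal T$ is universal.*

*Proof.* Put $Y_s=Y_{X_s}$. For $\Sigma\subseteq\kappa$, consider the objects $Y$ with $H(Y[j])\in\mathcal W_\Sigma$ for all $j$. By Proposition 4.5 and the long exact sequence, they form a localizing subcategory. It contains $Y_r$ exactly when $r\in\Sigma$. Therefore
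$$\Sigma\longmapsto\operatorname{Loc}(Y_s:s\in\Sigma)$$
is an order embedding of the power set of $\kappa$. Its values are coreflective, as recalled in Section 2.

Every partially ordered set of size at most $\kappa$ embeds in this power set, by sending an element to its down-set. Since $\kappa$ is arbitrarily large, the theorem follows. $\square$

## 5. Algebras with a full exceptional sequence

Write $\operatorname{Hom}_*(E,Y)=\bigoplus_j\operatorname{Hom}(E[j],Y)$. An object $E$ is *exceptional* if $\operatorname{Hom}_*(E,E)=k$. Two exceptional objects form an *exceptional pair* $(E,F)$ if $\operatorname{Hom}_*(F,E)=0$.

**Proposition 5.1.** *Let $\mathcal T$ be a $k$-linear triangulated category with coproducts. Suppose it has an exceptional pair $(E,F)$ of compact objects with $\dim\operatorname{Hom}_*(E,F)\ge2$. Then $\mathcal T$ is universal.*

*Proof.* After shifting $F$, choose a homogeneous basis of $\operatorname{Hom}_*(E,F)$ containing two distinct elements $\xi\colon E\to F$ and $\eta\colon E[d]\to F$. Define $H$ by
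$$H(Y)^0_n=\operatorname{Hom}(F[nd],Y),\qquad H(Y)^1_n=\operatorname{Hom}(E[nd],Y).$$
The maps $x$ and $y$ are composition with the shifts of $\xi$ and $\eta$.

Let $X$ be generated by its sources. Form the graded spaces $N^e=\bigoplus_nX^e_n$, with $X^e_n$ placed in degree $nd$. Define a graded surjection
$$N^0\otimes\operatorname{Hom}_*(E,F)\to N^1$$
by $v\otimes\xi\mapsto xv$ and $v\otimes\eta\mapsto yv$, and by zero on the other basis elements. Let $Z$ be its kernel.

Since $E$ is compact, the inclusion of $Z$ defines a morphism $Z\otimes E\to N^0\otimes F$. Let $Y_X$ be its cone. Then
$$\operatorname{Hom}_*(F,Y_X)=N^0,\qquad \operatorname{Hom}_*(E,Y_X)=N^1,$$
and $\xi$ and $\eta$ act as $x$ and $y$.

If $d\ne0$, then $H(Y_X[j])$ is a translate of $X$ when $d\mid j$ and is zero otherwise. Any signs arising from shifts can be removed by rescaling, because the quiver is a tree. If $d=0$, then $H(Y_X)=\bigoplus_n\tau^nX$, and $H(Y_X[j])=0$ for $j\ne0$. In both cases Theorem 4.6 applies. $\square$

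**Proposition 5.2.** *Let $R$ be as in Theorem B. Suppose every exceptional pair $(E,F)$ in $D^b(R)$ has $\dim\operatorname{Hom}_*(E,F)\le1$. Then $R$ is derived equivalent to the path algebra of a disjoint union of Dynkin quivers.*

*Proof.* Let $(E_1,\dots,E_r)$ be a full exceptional sequence. We show by induction on $j$ that $\langle E_1,\dots,E_j\rangle$ has a tilting object whose endomorphism algebra is such a path algebra. By [Ke], the subcategory is then equivalent to the bounded derived category of that algebra.

Let $\mathcal D=\langle E_1,\dots,E_{j-1}\rangle\simeq D^b(kQ)$, and put $F=E_j$. The inclusion of $\mathcal D$ has a right adjoint. Let $N\in\mathcal D$ be the image of $F$ under it. Every indecomposable $E\in\mathcal D$ is exceptional, and $(E,F)$ is an exceptional pair. Hence
$$\dim\operatorname{Hom}_*(E,N)=\dim\operatorname{Hom}_*(E,F)\le1. \tag{5.1}$$

We claim that each connected component of $Q$ contributes at most one indecomposable summand to $N$, counted with multiplicity. Suppose $N'\oplus N''$ is a summand of $N$ in one component, with $N'$ and $N''$ indecomposable. The Euler forms $\chi(-,N')$ and $\chi(-,N'')$ are nonzero functionals on the span of an irreducible root system.

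The roots on which $\chi(-,N')$ is nonzero span a subspace that is stable under all reflections. So they span the whole space. Thus both functionals are nonzero on some root. An indecomposable object representing that root contradicts (5.1). This proves the claim.

In a connected Dynkin component, every indecomposable object is an Auslander–Reiten translate of an indecomposable projective [Ha]. Applying a power of that autoequivalence in each component, we get a tilting object $T$ of $\mathcal D$ with $\operatorname{End}(T)\cong kQ$ and $N\in\operatorname{add}T$.

Then $T\oplus F$ is a tilting object of $\langle E_1,\dots,E_j\rangle$. Its endomorphism algebra is the one-point extension by the projective module $\operatorname{Hom}(T,N)$. This is the path algebra of a quiver $Q^+$ in which the new vertex has at most one edge to each component of $Q$. In particular $Q^+$ is a forest.

If $Q^+$ were not a union of Dynkin quivers, it would have a full Euclidean subquiver. The derived category of that subquiver embeds fully faithfully, and it is the derived category of a weighted projective line [GL]. There $(\mathcal O,\mathcal O(\vec c))$ is an exceptional pair with a two-dimensional morphism space. This contradicts the hypothesis. $\square$

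*Proof of Theorem B.* If $R$ is not derived equivalent to a union of Dynkin quivers, then $D(R)$ is universal by Propositions 5.2 and 5.1. Proposition 2.2 now gives (2).

For a union $Q$ of Dynkin quivers, every object of $D(kQ)$ is a coproduct of shifts of finitely many indecomposable modules. So there are only finitely many localizing subcategories, and Proposition 2.2 gives (1). $\square$

**Example 5.3.** The Auslander algebra of $k[x]/(x^2)$ has dimension five. It is quasi-hereditary and derived-discrete. Its quiver has an oriented cycle, so it is not derived equivalent to a Dynkin quiver. Its category of complexes therefore has a proper class of injective cotorsion pairs.

## 6. Gorenstein complexes over singular rings

Let $R$ be as in Theorem C. Chen [Ch] proved that $K(GInj)\simeq K(GProj)$, so we work in $K(GProj)$. Coproducts there are formed termwise.

The finitely generated Gorenstein projective modules are the maximal Cohen–Macaulay (MCM) modules. Bounded complexes of MCM modules are compact in $K(GProj)$.

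If $R$ is regular, then $K(GProj)=K(Proj)\simeq D(R)$, and Theorem C(1) is [Ne]. From now on, fix a maximal ideal $\mathfrak m$ with $R_\mathfrak m$ singular, and put $k=R/\mathfrak m$. We treat two cases, according to the growth of the Betti numbers $\beta_n$ of $k$ over $R_\mathfrak m$.

We use the following standard fact. Over $R_\mathfrak m$, the first syzygy of an MCM module in a minimal resolution has no free summand. So every map from such a syzygy to a free module $P$ has image in $\mathfrak mP$.

### 6.1. Unbounded Betti numbers

**Proposition 6.1.** *If the $\beta_n$ are unbounded, then $K(GProj)$ is universal.*

*Proof.* Let $\Gamma$ be the endomorphism ring of $k$ in the singularity category of $R_\mathfrak m$. It is a finite dimensional $k$-algebra. Choose $n>\dim R$ with $\beta_n>\dim_k\Gamma$. Let $M$ be the $n$-th syzygy in the minimal resolution of $k$ over $R_\mathfrak m$.

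By [Bu], the stable endomorphism ring of $M$ is $\Gamma$. It acts on $M/\mathfrak mM$, which has dimension $\beta_n$. So this module is not cyclic, and it has a quotient $S\oplus S$ with $S$ a simple $\Gamma$-module. Let $M'$ be the kernel of $M\to S\oplus S$.

For an $R$-module $N$, define
$$\Psi^0(N)=\underline{\operatorname{Hom}}(M,N_\mathfrak m)\otimes_\Gamma S,\qquad \Psi^1(N)=N_\mathfrak m\Big/\Big(\mathfrak mN_\mathfrak m+\sum_{f\colon M\to N_\mathfrak m}f(M')\Big).$$
A map $f\colon M\to N_\mathfrak m$ induces a map $S\oplus S\to\Psi^1(N)$. The induced map is zero if $f$ factors through a projective module. Its two components therefore give natural maps $x,y\colon\Psi^0\to\Psi^1$.

Thus $\Psi$ is an additive functor to Kronecker modules, and it preserves direct sums. Its values on $M$ and on $R$ are
$$\Psi(M)=(S\rightrightarrows S\oplus S),\qquad \Psi(R)=(0\rightrightarrows k),$$
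where the two maps in $\Psi(M)$ are the inclusions of the summands.

For a complex $Y$, apply $\Psi$ termwise and take homology in degree zero. Repeat the resulting Kronecker module at every index $n$, to get an object $H(Y)$ of $\mathcal Z$. The functor $H$ is homological and preserves coproducts.

Let $\widehat M$ be an $n$-th syzygy of $k$ in a resolution by finitely generated free $R$-modules. It is MCM, and $\widehat M_\mathfrak m$ is the sum of $M$ and a free module.

Now let $X\in\mathcal Z$ be generated by its sources. Form the Kronecker module
$$N=\Big(\bigoplus_nX^0_n\rightrightarrows\bigoplus_nX^1_n\Big).$$
Let $Y_0$ be a direct sum of copies of $\widehat M$, indexed by a basis of $\bigoplus_nX_n^0$. There is a surjection $\Psi(Y_0)\to S\otimes_kN$ that is bijective on the source.

Its kernel is a subspace of $\Psi^1(Y_0)$, which is a quotient of $Y_0/\mathfrak mY_0$. Lift a basis of this kernel to $Y_0$. This gives a map $Y_1\to Y_0$ with $Y_1$ free. Let $Y_X$ be the resulting two-term complex.

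The only homology of $\Psi(Y_X)$ is $S\otimes_kN$, in degree zero. Hence
$$H(Y_X)=S\otimes_k\bigoplus_n\tau^nX,$$
and $H(Y_X[j])=0$ for $j\ne0$. Theorem 4.6 applies with $\mathcal C=\{R,\widehat M\}$. $\square$

### 6.2. Bounded Betti numbers

**Proposition 6.2.** *If the $\beta_n$ are bounded, then $K(GProj)$ is universal.*

*Proof.* By Gulliksen's theorem, $R_\mathfrak m$ is a hypersurface. So there is a class $\chi\in\operatorname{Ext}^2_R(k,k)$ such that multiplication by $\chi$ on $\operatorname{Ext}^*_R(k,k)$ is bijective in high degrees; see [Av]. Thus $D(R)$ contains a triangle
$$k[1]\to N\to k\xrightarrow{\chi}k[2]$$
in which $N$ is a bounded complex of finitely generated projectives, concentrated in degrees $\ge0$.

*Step 1: two compact objects.* Take an MCM approximation of $k$ [AB], and splice it with a finite projective resolution of its kernel. This gives a quasi-isomorphism $\tilde k\to k$, where $\tilde k$ is a bounded complex of MCM modules in degrees $\ge0$.

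For every bounded complex $L$ of MCM modules, we have
$$\operatorname{Hom}_K(L,\tilde k[j])=\operatorname{Hom}_K(L,k[j]),\qquad \operatorname{Hom}_K(L,N[j])=\operatorname{Hom}_D(L,N[j]). \tag{6.1}$$
Here $K$ and $D$ denote the homotopy and derived categories. The same formulas hold over $R_\mathfrak m$.

By (6.1), the map $k[1]\to N$ is realized by a chain map $\tilde k[1]\to N$. Complete it to a triangle in $K$:
$$\tilde k[1]\to N\to Q\xrightarrow{\eta}\tilde k[2].$$
The map $N\to k$ lifts to $\tilde k$. Since $\operatorname{Hom}_K(\tilde k[1],\tilde k)=0$, the lift extends to a map $\xi\colon Q\to\tilde k$.

In $D(R)$ we have $Q\cong k$. The map $\xi$ is nonzero there, because $N\to k$ is nonzero. So $\xi$ is a quasi-isomorphism. The morphism $\theta=\eta\xi^{-1}\colon k\to k[2]$ has fibre $N$.

*Step 2: the functor.* In this step and the next we work over $R_\mathfrak m$, and all complexes are localized at $\mathfrak m$.

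Let $T$ be a minimal complete resolution of a nonzero MCM module without free summands. Put
$$A_n=\operatorname{coker}(T_{n+1}\to T_n),\qquad C_n=\operatorname{Hom}(T_n,k)\ne0.$$
For $n<m$, let $L_{n,m}$ be the complex
$$0\to A_m\to T_{m-1}\to\dots\to T_n\to0$$
in degrees $m,\dots,n$. Truncation gives chain maps $L_{n,m}\to L_{n',m'}$ whenever $n\le n'<m'\le m$. Define
$$H(Y)^0_n=\operatorname{Hom}_K(L_{2n,2n+1},Y_\mathfrak m),\qquad H(Y)^1_n=\operatorname{Hom}_K(L_{2n-2,2n+1},Y_\mathfrak m),$$
with $x$ and $y$ induced by truncation. The functor $H$ is homological and preserves coproducts.

By minimality, $\operatorname{Hom}_K(L_{n,m},k[j])$ is $C_j$ for $n\le j\le m$, and is zero otherwise. Let $P_n\in\mathcal Z$ have $k$ at the source $n$ and at the sinks $n$ and $n+1$, with identity maps, and zero elsewhere. Then
$$H(\tilde k[j])=P_n\otimes C_j\quad\text{for }j\in\{2n,2n+1\}. \tag{6.2}$$

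*Step 3: the value on $Q$.* Let $L=L_{n,m}$. It is quasi-isomorphic to $A_n[n]$. So $\operatorname{Hom}_D(L,k[j])$ is $C_j$ for $j\ge n$, and is zero for $j<n$. The comparison map
$$\operatorname{Hom}_K(L,k[j])\to\operatorname{Hom}_D(L,k[j])$$
is bijective for $j\le m$.

By (6.1), $\operatorname{Hom}_D(A_n,N[i])=0$ for $i>0$. Every map $A_n\to N$ has image in $\mathfrak mN_0$, so its composite with $N\to k$ is zero. It follows that
$$\theta_*\colon\operatorname{Hom}_D(L,k[j])\to\operatorname{Hom}_D(L,k[j+2])$$
is bijective for $j\ge n$.

Compare the long exact sequences in $K$ and in $D$ for the triangle defining $Q$. They agree on the terms involving $N$. This gives an exact Mayer–Vietoris sequence
$$\begin{aligned}\cdots\to\operatorname{Hom}_K(L,Q[j])&\to\operatorname{Hom}_D(L,k[j])\oplus\operatorname{Hom}_K(L,k[j+2])\\&\xrightarrow{\ \delta_j\ }\operatorname{Hom}_D(L,k[j+2])\to\cdots.\end{aligned}$$
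The first arrow is induced by $\xi$ and $\eta$. The two components of $\delta_j$ are $\theta_*$ and, up to sign, the comparison map.

If $j\ge n$, the first component of $\delta_j$ is bijective. If $j<n$, then $j+2\le m$, so the second component is bijective and the first summand is zero. Thus every $\delta_j$ is onto, and $\operatorname{Hom}_K(L,Q[j])=\ker\delta_j$.

This kernel vanishes unless $n\le j\le m-2$. In that range, $\xi$ and $\eta$ map it isomorphically onto $C_j$ and $C_{j+2}$ respectively. We conclude:

> For $j\in\{2n-2,2n-1\}$, the representation $H(Q[j])$ is concentrated at the sink $n$. The maps $\xi$ and $\eta$ identify it with the sink $n$ of $H(\tilde k[j])$ and with the sink $n$ of $H(\tilde k[j+2])$.

*Step 4: the objects $Y_X$.* Let $X$ be generated by its sources, and put
$$Z_n=\ker\big((y,x)\colon X^0_{n-1}\oplus X^0_n\to X^1_n\big).$$
Let $O_n$ be the simple representation at the sink $n$. There is an exact sequence
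$$0\to\bigoplus_nZ_n\otimes O_n\to\bigoplus_nX^0_n\otimes P_n\to X\to0. \tag{6.3}$$

Choose bases of the spaces $Z_n$ and $X_n^0$. Lift the matrices of $Z_n\to X^0_{n-1}$ and $Z_n\to X^0_n$ to column-finite matrices over $R$. Multiplying the first by $\xi$ and the second by $\eta$ gives a morphism
$$u\colon\bigoplus_nQ[2n-2]^{(\dim Z_n)}\longrightarrow\bigoplus_n\tilde k[2n]^{(\dim X^0_n)}$$
in $K(GProj)$. Let $Y_X$ be its cone.

Fix $j$. Step 3 supplies isomorphisms $C_{2n-2+j}\cong C_{2n+j}$ for all $n$. Use them to identify all these spaces with one nonzero space $C$.

By (6.2) and Step 3, the map $H(u[j])$ is a translate of the first map in (6.3), tensored with $C$. In particular it is injective for every $j$. The long exact sequence now shows that $H(Y_X[j])$ is a translate of $X\otimes C$. Theorem 4.6 applies with $\mathcal C=\{\tilde k,Q\}$. $\square$

Propositions 6.1 and 6.2 together prove Theorem C(2).

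**Remark 6.3.** In [Gi], the homotopy category of the Gorenstein injective model structure on $\mathrm{Ch}(R)$ is identified with $K(GInj)$. These categories should be distinguished when some Gorenstein injective module $G$ is not injective. The disk on $G$ is contractible, so it is zero in $K(GInj)$. It is fibrant but is not an injective complex, so it is nonzero in the homotopy category of the model structure. This is why Theorem C is stated for localizations of $K(GInj)$. The difference does not arise in Theorem B, where all Gorenstein injective modules are injective.
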